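# Optimal quantum metrology with flipped population trajectories in cold Rydberg gases

Claude

*Autonomous unpublished manuscript*

**Interaction-induced dissipation reshapes the response of a cold Rydberg gas, and its effect on the best possible microwave sensitivity is not obvious. Here we obtain a limit that holds for every measurement scheme, including collective decay and blackbody radiation, and give a protocol that attains it at large atom number. The protocol compares the population changes along two trajectories of opposite atomic phase. It tolerates unknown two-body interactions that conserve the upper-level population, and it needs no ancilla, error correction or control during the interrogation. We prove that its advantage over all separable sensors grows without bound with the ratio of the two Rydberg linewidths. We also show that the blackbody floor of a small dipole does not limit a compact interacting cloud. For an explicit cryogenic example with ideal preparation and five-atom resolution, the derived sensitivity is 0.35 nV cm⁻¹ Hz⁻¹ᐟ² or better. All results are analytical.**

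Rydberg atoms detect microwave fields through their large transition dipoles [1,2]. A cold-atom heterodyne receiver has reached 10 nV cm⁻¹ Hz⁻¹ᐟ² [3], and dipolar interactions have been used to protect the signal against detection loss [4]. Wang *et al.* [5] tracked the crossing of hysteresis trajectories produced by interaction-induced dissipation. They reported an equivalent sensitivity of 1.6(5) nV cm⁻¹ Hz⁻¹ᐟ², beyond the standard quantum limit (SQL). An extension to microensemble arrays reported 0.47(10) nV cm⁻¹ Hz⁻¹ᐟ² [6]. These experiments leave open how large the quantum enhancement can be and which measurement achieves it.

Two lines of theory bear on this question. In receiver theory, blackbody radiation sets a noise floor [7], which an extended sample lowers through its directivity [3,8]. In quantum metrology, general bounds cover all adaptive strategies under Markovian noise [9,10], and error correction with noiseless ancillas and fast control attains them [11]. For independently relaxing sensors, Oh, Lie and Lim found the optimal rate and showed that entanglement does not improve it, leaving dephasing, thermal excitation and collective relaxation untreated [12]. Entangled states are also known to tolerate noise that is transverse to the signal or respects a symmetry [13–15].

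In this work, we use a conservation law to solve the problem for the interacting gas. The upper bound follows directly from Refs. [9,10]. The new results are a protocol that reaches this bound in the full many-body dynamics, a proof that separable sensors fall behind it by an unbounded factor, and the removal of the dipole blackbody floor without decoupling the interactions.

### Physical model

We consider $N$ atoms with the ladder $|g\rangle,|e\rangle,|r_1\rangle,|r_2\rangle$ of Ref. [5]. Let $\sigma_j=|r_1\rangle\langle r_2|_j$, and let $Q=\sum_j\sigma_j^\dagger\sigma_j$ count the atoms in $|r_2\rangle$. A resonant plane wave of known phase and amplitude $E$ travels along $z$ and is polarized along the dipole axis $x$. With $\Omega_{\rm w}=\mu E/\hbar$ and $s_j=e^{ikz_j}$, the master equation is

$$
\dot\rho=-i\Omega_{\rm w}[H_1,\rho]+\mathcal L\rho,\qquad
H_1=\tfrac12\sum_j(s_j\sigma_j^\dagger+{\rm H.c.}),\qquad
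\mathcal L=\mathcal L_{\rm int}+\mathcal D. \tag{1}
$$

Here $\mathcal L_{\rm int}$ is any time-independent sum of one- and two-atom Lindblad generators whose Hamiltonians and jump operators commute with $Q$. This covers the lasers, the decays $\gamma_1$ of $|e\rangle$ and $\gamma_2$ of $|r_1\rangle$, dephasing, van der Waals shifts and dipolar exchange. It also covers the jumps $\sqrt{V/N}\,|e\rangle\langle r_1|_i\otimes|r_1\rangle\langle r_1|_j$, which give the mean-field rate $\gamma_2=\Gamma+V\rho_{r_1r_1}$ of Ref. [5]. We make no mean-field approximation.

The processes that change $Q$ are

$$
\mathcal D\rho=\sum_{ij}A_{ij}\big(\sigma_j\rho\sigma_i^\dagger-\tfrac12\{\sigma_i^\dagger\sigma_j,\rho\}\big)
+\sum_{ij}B_{ij}\big(\sigma_i^\dagger\rho\sigma_j-\tfrac12\{\sigma_j\sigma_i^\dagger,\rho\}\big), \tag{2}
$$

with $A=\gamma_3 I+(\bar n+1)M$ and $B=\bar nM$. The local decay rate of $|r_2\rangle$ is $\gamma_3>0$, and $\bar n$ is the thermal photon number. The free-space decay matrix [16] is

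$$
M_{ij}=\gamma_0\int\frac{3\,d^2\hat k}{8\pi}(1-\hat k_x^2)\,e^{ik\hat k\cdot(\mathbf r_i-\mathbf r_j)},\qquad
\gamma_0=\frac{\omega^3\mu^2}{3\pi\varepsilon_0\hbar c^3}. \tag{3}
$$

The model of Ref. [5] corresponds to $\gamma_0=0$.

The interactions enter our estimates through a single rate. Write $\mathcal L=\sum_X\mathcal L_X$, where $X$ is one atom or a pair. The strength $\lambda_X$ of a term is the sum of $2\|h\|$ for its Hamiltonian $h$, $2\|\ell\|^2$ for each jump $\ell$ of $\mathcal L_{\rm int}$, and $2(|A_{ij}|+|B_{ij}|)$ for each ordered pair with $\{i,j\}=X$. We define

$$\Lambda=\max_j\sum_{X\ni j}\lambda_X .$$

The dissipation $V$ contributes at most $4V$ to $\Lambda$.

If a total interrogation time $T$ yields Fisher information $F$ about a weak $\Omega_{\rm w}$, the information rate is $R=F/T$. The sensitivity is then $S=\hbar/(\mu\sqrt R)$. Preparation and readout times are not counted.

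## Results

### Sensitivity limit for arbitrary interactions

*Every protocol that does not observe the reservoir of Eq. (2) satisfies*

$$
R\le R_*=s^\dagger C^{-1}s,\qquad C=A+B=\gamma_3I+(2\bar n+1)M. \tag{4}
$$

The protocol may use entanglement, ancillas, feedback, any probe sweep and any measurement of the transmitted light. For the model of Ref. [5], the limit is $R_*=N/\gamma_3$. It does not contain $V$, $\gamma_1$ or $\gamma_2$, so no hysteresis loop or exceptional point can raise it.

### Enhancing sensitivity via flipped trajectories

One trajectory consists of three steps.

1. Prepare a product state of superpositions of $|r_1\rangle$ and $|r_2\rangle$ with $\langle\sigma_j\rangle=-ix_j$. The upper-level populations $p_j\le1/2$ obey $p_j(1-p_j)=|x_j|^2$.
2. Measure $Q$ nondestructively with Gaussian resolution $\varsigma$, obtaining $q_1$. This is the standard method of measurement-induced spin squeezing [17,18].
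3. Let the gas evolve for a time $\tau$, measure $Q$ again with the same resolution, and record $Z_+=q_2-q_1$.

The flipped trajectory uses $-x_j$ and gives $Z_-$. The mean of $Z_+-Z_-$ is an exactly odd function of $\Omega_{\rm w}$. The two trajectories therefore cross at zero field for every interaction strength and interrogation time, and their separation measures the field.

Interactions can erode the coherence that produces the signal, but they cannot move $Q$. A short $\tau$ limits the erosion, and the first reading removes the projection noise that would otherwise penalize a short $\tau$. The remaining noise comes from the jumps in Eq. (2), whose total rate is the operator

$$K=\sum_{ij}(A_{ij}\sigma_i^\dagger\sigma_j+B_{ij}\sigma_j\sigma_i^\dagger).$$

The initial signal slope and jump rate are

$$
Y_0={\rm Re}\,s^\dagger x,\qquad
K_0=x^\dagger Cx+\sum_j\big[A_{jj}p_j^2+B_{jj}(1-p_j)^2\big]. \tag{5}
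$$

Let $\bar K$ bound $\langle K\rangle$ during the interrogation, and let

$$\nu=\max_j\Big[\max(A_{jj},B_{jj})+\sum_{i\ne j}|A_{ij}-B_{ij}|\Big].$$

*For every $N$ and every $\mathcal L_{\rm int}$, the flipped trajectories give*

$$
R_{\rm flip}\ge
\frac{\tau\Big[e^{-1/(8\varsigma^2)}Y_0-N\tau\big(\Lambda/4+\nu e^{3\Lambda\tau}/2\big)\Big]^2}
{2\varsigma^2+\Big[\sqrt{\bar K\tau}+2\sqrt N\,\nu\tau e^{3\Lambda\tau}\Big]^2}, \tag{6}
$$

*whenever the bracket in the numerator is positive.*

The choice $x\propto C^{-1}s$ makes $Y_0^2/(x^\dagger Cx)$ equal to $R_*$, and the other terms can be made small.

*Let $N\to\infty$ with $\gamma_3$ and $\bar n$ fixed, $N\gamma_0$ bounded and $\Lambda/(N\gamma_3)\to0$. For any geometry, $x$, $\tau$ and $\varsigma$ can be chosen so that*

$$R_{\rm flip}/R_*\to1. \tag{7}$$

*For the model of Ref. [5], the convergence is quantitative:*

$$
\frac N{\gamma_3}\Big[1-O\big((\Lambda/N\gamma_3)^{1/6}\big)\Big]\le R_{\rm flip}\le\frac N{\gamma_3}. \tag{8}
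$$

Thus $R_*$ is the exact asymptotic optimum. The interaction-induced dissipation may exceed $\gamma_3$ by any factor that is small compared with $N$.

### Sensitivity versus level broadening

The SQL used in Refs. [5,6] refers to one interrogation time. A stronger benchmark is the best rate available without entanglement.

We call a sensor *separable* if its atoms start in a product state and undergo only single-atom operations and measurements. These may be arbitrarily fast and may depend on the past records of all atoms. Every quantum jump may be detected, and the final measurement may be collective. This class allows classical feedback between atoms, and with it bistability, hysteresis and avalanches. It excludes quantum ancillas and entangling operations during the run.

Suppose that jumps $|a\rangle\langle r_1|$ act on each atom at a total rate of at least $w_1$, and jumps $|a\rangle\langle r_2|$ at a total rate of at least $w_2$, with $w_1\ge w_2>0$. The final levels $|a\rangle$ are arbitrary, so dephasing is included. *Every separable sensor then satisfies*

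$$
R_{\rm sep}\le\frac N{w_1}\Big[2\ln\frac{9w_1}{w_2}+\frac{16}3\Big]. \tag{9}
$$

In the model of Ref. [5], take $w_2=\gamma_3$ and let $w_1$ be a lower bound on $\gamma_2$. One may always take $w_1=\Gamma$. If the operating density keeps $\rho_{r_1r_1}\ge\bar\rho$, one may take $w_1=\Gamma+V\bar\rho$. With $r=w_1/\gamma_3\ge1$, Eqs. (8) and (9) give

$$
\liminf_{N\to\infty}\frac{R_{\rm flip}}{R_{\rm sep}}\ge\frac{r}{2\ln(9r)+16/3}. \tag{10}
$$

This factor exceeds 14 at $r=300$ and 350 at $r=10^4$. Entanglement gives no asymptotic gain under pure relaxation [12], but its gain is unbounded once the lower level is broadened.

### Sensitivity versus blackbody temperature

For a pointlike cloud, $M_{ij}=\gamma_0$, and Eq. (4) gives

$$
S^2\ge\frac{\hbar^2\gamma_3}{\mu^2N}+S_{\rm dip}^2,\qquad
S_{\rm dip}^2=\frac{(2\bar n+1)\hbar\omega^3}{3\pi\varepsilon_0c^3}. \tag{11}
$$

At high temperature, $S_{\rm dip}$ reduces to the homodyne floor of Ref. [7]. At the frequency 31.889 GHz of Ref. [5], it equals 3.85, 0.45 and 0.24 nV cm⁻¹ Hz⁻¹ᐟ² at 300, 4 and 1 K.

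A cloud of finite size can do better. The amplitudes $x_j$ act as antenna currents with directivity $G=\tfrac32\gamma_0|s^\dagger x|^2/(x^\dagger Mx)$, while the measured quantity remains the total population $Q$.

*Fix the atomic species, the shape of the cloud and the profile $x$, with $G>0$. Let $N\to\infty$ with $\Lambda=o(N^2)$. Then $\tau$ and $\varsigma$ can be chosen so that*

$$\limsup S_{\rm flip}\le S_{\rm dip}\sqrt{3/(2G)}. \tag{12}$$

The condition on $\Lambda$ allows the full dipolar exchange, which gives $\Lambda=O(N\ln N)$ for atoms on a lattice.

For every integer $m$, a row of $m$ small clusters can have $G$ arbitrarily close to $m^2$ or larger, however short the row. This is the classical superdirectivity of Uzkov [19]. At 300 K, the right side of Eq. (12) can therefore be brought down to $4.8/m$ nV cm⁻¹ Hz⁻¹ᐟ². This is below 1.6 for $m\ge4$ and below 0.47 for $m\ge11$. Within the model, a cloud of fixed size has no positive sensitivity floor at any temperature.

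Equation (6) also gives guarantees at finite $N$. We take the illustrative values $\mu=10^3ea_0$, $\gamma_3=2\times10^4\ {\rm s^{-1}}$ and $x_j=s_j/2$. The entries below hold for any geometry and any $\mathcal L_{\rm int}$ with $\Lambda\le2\times10^7\ {\rm s^{-1}}$.

| Temperature | $N$ | $\tau$ | $\varsigma$ | $R_{\rm flip}$ | $R_{\rm flip}/(N\tau)$ | $S$ (nV cm⁻¹ Hz⁻¹ᐟ²) |
|---|---|---|---|---|---|---|
| 4 K | $10^5$ | 10 ns | 16 | ≥ 20.4 ms | ≥ 20 | ≤ 0.88 |
| 1 K | $3\times10^5$ | 5 ns | 5 | ≥ 128 ms | ≥ 85 | ≤ 0.35 |

Here $N\tau$ is the projection-noise rate at the same interrogation time. The first row needs a resolution 20 dB below projection noise, a level of squeezing reached with ground-state atoms [18]. The second row needs 35 dB.

## Discussions

The trajectory-crossing method of Refs. [5,6] obeys Eq. (4), and the present protocol reaches that bound under the conditions of Eq. (7). In this regime no sweep, readout or many-body phase can outperform it asymptotically. The enhancement is measured against all separable sensors by Eq. (10). Collective optical readout can itself entangle atoms, so Eq. (9) should not be applied to an optically thick EIT experiment without further analysis.

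We do not claim a new measured record. The table assumes cold radiation and ideal preparation and readout, and dead time would degrade the sensitivity per unit laboratory time. The figures in Refs. [5,6] are inferred from the displacement of a crossing point, so comparison with them is only indicative. Read as Cramér–Rao sensitivities at 300 K, they would require directivities of about 9 and 100.

The model also has limits. Collisions that remove atoms from $|r_2\rangle$ are not covered. If single atoms decay from $|r_2\rangle$ to levels other than $|r_1\rangle$, Eq. (6) still holds with $\gamma_3$ as the total rate, whereas Eq. (4) is proved only for the decay in Eq. (2). Strong superdirectivity needs large $N$, precise phases and short $\tau$. Van der Waals interactions, which give $\Lambda\propto N^2$ at fixed volume, and the breakdown of the Markov approximation will eventually stop the improvement in Eq. (12).

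## Methods

**Upper bound** We use the following special case of the bound in Refs. [9,10]. Suppose that $H_1=\sum_k(h_kL_k^\dagger+h_k^*L_k)$, where the $L_k$ are jump operators of an unobserved reservoir and the $h_k$ are numbers. Then every adaptive protocol, with arbitrary ancillas and controls, has $F\le4T\sum_k|h_k|^2$.

We regard $\mathcal L_{\rm int}$ and its reservoirs as part of the control. Write $A=\sum_ka_ka_k^\dagger$ and $B=\sum_kb_kb_k^\dagger$. The jumps of $\mathcal D$ are $L_k=\sum_ja_{kj}^*\sigma_j$ and $L'_k=\sum_jb_{kj}\sigma_j^\dagger$. For $u=C^{-1}s$,

$$\sum_k\big[(a_k^\dagger u)L_k^\dagger+(b_k^\dagger u)L'_k\big]=\sum_j(Cu)_j\sigma_j^\dagger=\sum_js_j\sigma_j^\dagger .$$

Hence $H_1$ has the required form, with $4\sum_k|h_k|^2=u^\dagger(A+B)u=R_*$. This proves Eq. (4).

**Locality estimates** Write $O_t=e^{\mathcal L^\dagger t}O$, and let $\langle\cdot\rangle_t$ and ${\rm Var}_t$ refer to the product state evolved under $\mathcal L$. Each $\mathcal L_X^\dagger$ has norm at most $\lambda_X$ and annihilates operators that act trivially on $X$. If $O$ is a sum of terms, each on at most $n$ atoms, whose norms add to $W$, it follows that

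$$|\langle O\rangle_t-\langle O\rangle_0|\le n\Lambda Wt. \tag{13}$$

Let $d_j(O)$ be the operator-norm distance from $O$ to the operators trivial on atom $j$, and let $d=\max_jd_j$. Up to a factor of two, this is the Lipschitz constant of Ref. [20]. Let $O'$ be the closest operator trivial on $j$, and let $E_i$ be the normalized partial trace over atom $i$. Then $E_iO'$ is trivial on both atoms, and $\|O-E_iO'\|\le2d_i+d_j\le3d$. Therefore $\|\mathcal L_X^\dagger O\|\le3\lambda_Xd(O)$.

The terms with $j\notin X$ form a Lindblad generator on the other atoms, because principal submatrices of $A$ and $B$ are positive. Their evolution cannot increase $d_j$. Duhamel's formula gives $d_j(O_t)\le d_j(O)+3\Lambda\int_0^td(O_u)\,du$, and Grönwall's inequality yields

$$d(O_t)\le e^{3\Lambda t}d(O). \tag{14}$$

For Hermitian $O$, define $\mathcal G(O)=\mathcal L^\dagger(O^2)-\{O,\mathcal L^\dagger O\}$. This equals $\sum_\ell[\ell,O]^\dagger[\ell,O]$, summed over all jumps. A jump of $\mathcal L_{\rm int}$ contributes at most $36\|\ell\|^2d^2$ in norm, and a matrix element of $\mathcal D$ at most $4|A_{ij}|d^2$ or $4|B_{ij}|d^2$. Since $\sum_X\lambda_X\le N\Lambda$, we obtain $\|\mathcal G(O)\|\le18N\Lambda\,d(O)^2$.

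Let $P_j$ project atom $j$ onto its initial state, and let $\psi$ be the initial product state. From $1-\prod_jP_j\le\sum_j(1-P_j)$ we get

$${\rm Var}_0\,O\le\sum_j\|(1-P_j)O\psi\|^2\le N\,d(O)^2 .$$

Differentiating $e^{\mathcal L^\dagger(t-u)}(O_u^2)$ with respect to $u$ and using Eq. (14) now gives

$$
{\rm Var}_t\,O={\rm Var}_0\,O_t+\int_0^t\langle\mathcal G(O_u)\rangle_{t-u}\,du\le4Ne^{6\Lambda t}d(O)^2. \tag{15}
$$

We will apply these estimates to the drift

$$v=\mathcal L^\dagger Q=\sum_{ij}(B_{ij}\sigma_j\sigma_i^\dagger-A_{ij}\sigma_i^\dagger\sigma_j).$$

It commutes with $Q$ and contains no contribution from $\mathcal L_{\rm int}$. Removing the terms that involve one atom shows that $d(v)\le\nu$.

**Signal of the flipped trajectories** The measurement operators are $(2\pi\varsigma^2)^{-1/4}e^{-(q-Q)^2/4\varsigma^2}$. Averaged over $q$, the first measurement multiplies the coherences between adjacent values of $Q$ by $e^{-1/(8\varsigma^2)}$. This averaged map commutes with $\mathcal L$, because $\mathcal L$ is invariant under the rotations $e^{i\varphi Q}$.

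The operator $Y=i[H_1,Q]$ changes $Q$ by one. It is a sum of $N$ one-atom terms of norm $1/2$, and $\langle Y\rangle_0=Y_0$. Let $\tilde\rho_t$ be the averaged state at time $t$ after the first measurement, at zero field. First-order perturbation theory gives

$$
\partial_{\Omega_{\rm w}}\mathbb E Z_+=\int_0^\tau{\rm Tr}\big(\tilde\rho_t\,i[H_1,Q_{\tau-t}]\big)dt,\qquad Q_u=Q+\int_0^uv_{u'}\,du' .
$$

By Eq. (13), ${\rm Tr}\,\tilde\rho_tY\ge e^{-1/(8\varsigma^2)}Y_0-N\Lambda t/2$. By Eq. (14), $\|[H_1,v_u]\|\le\sum_jd_j(v_u)\le N\nu e^{3\Lambda\tau}$. Therefore

$$
\partial_{\Omega_{\rm w}}\mathbb E Z_+\ge\tau\Big[e^{-1/(8\varsigma^2)}Y_0-N\tau\big(\Lambda/4+\nu e^{3\Lambda\tau}/2\big)\Big]. \tag{16}
$$

**Noise of the flipped trajectories** At zero field, coherences between different values of $Q$ never affect its statistics. Thus $Z_+$ is distributed as $J$ plus independent Gaussian noise of variance $2\varsigma^2$, where $J$ is the change of $Q$ between two projective measurements.

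Store the first projective result in a classical register, so that $J$ is an operator. Then $\mathcal L^\dagger J=v$ and $\mathcal L^\dagger J^2=K+2Jv$. The moments of $K$ and $v$ are unaffected by the first measurement, since both commute with $Q$. The Cauchy–Schwarz inequality and Eq. (15) give

$$
\frac{d}{dt}{\rm Var}\,J=\langle K\rangle_t+2\,{\rm Cov}(J,v)\le\bar K+2\Delta\sqrt{{\rm Var}\,J},\qquad\Delta=2\sqrt N\,\nu e^{3\Lambda\tau}.
$$

For any $\epsilon>0$, the function $(\sqrt{\bar Kt+\epsilon}+\Delta t)^2$ obeys the reverse differential inequality and starts above ${\rm Var}\,J=0$. Letting $\epsilon\to0$, we find

$${\rm Var}\,Z_+\le2\varsigma^2+\big(\sqrt{\bar K\tau}+\Delta\tau\big)^2. \tag{17}$$

The unitary $e^{i\pi Q}$ reverses $x$ and $H_1$, and it leaves $\mathcal L$ and the measurements unchanged. Hence $Z_-$ at $\Omega_{\rm w}$ is distributed as $Z_+$ at $-\Omega_{\rm w}$. The difference of two independent runs has twice the slope and twice the variance, and takes time $2\tau$. Fisher information is at least the squared slope divided by the variance, so Eqs. (16) and (17) prove Eq. (6).

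**Approach to the limit** Let $c_0=\max_j\sum_i(|A_{ij}|+|B_{ij}|)$, so that $\nu\le c_0\le\Lambda$. By Eq. (13), we may take $\bar K=K_0+2Nc_0\Lambda\tau$.

Suppose that $Nc_0/K_0$ and $N/Y_0$ stay bounded while $\delta=\Lambda/K_0\to0$. Choose $\Lambda\tau=\delta^{1/2}$ and $\varsigma^2=\delta^{-1/4}$. Then $K_0\tau=\delta^{-1/2}$, and every relative correction in Eq. (6) is $O(\delta^{1/4})$:

$$R_{\rm flip}\ge\frac{Y_0^2}{K_0}\big[1-O(\delta^{1/4})\big]. \tag{18}$$

Under the assumptions of Eq. (7), $|M_{ij}|\le\gamma_0=O(1/N)$. Thus $c_0=O(1)$ and $R_*$ is of order $N$. The vector $u=C^{-1}s$ obeys $\|u\|\le\sqrt N/\gamma_3$, and the identity $\gamma_3u=s-(2\bar n+1)Mu$ shows that its entries are bounded.

Take $x=\eta u$ with a small fixed $\eta>0$. Equation (5) gives $Y_0=\eta R_*$ and $K_0=\eta^2R_*+O(N\eta^4)+O(1)$. Equation (18) applies and gives $\liminf R_{\rm flip}/R_*\ge1-O(\eta^2)$. Letting $\eta$ decrease slowly with $N$ proves Eq. (7).

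For $\gamma_0=0$, take $x_j=s_j\sqrt{p(1-p)}$. Here $\nu=\gamma_3$, and $\bar K=\gamma_3Np$ because $\langle Q\rangle$ only decays. Put $\epsilon=(\Lambda/N\gamma_3)^{1/6}$ and choose $p=\epsilon$, $\Lambda\tau=\epsilon^3$ and $\varsigma^2=1/\epsilon$. Then $\bar K\tau=\epsilon^{-2}$ and $Y_0^2/\bar K=(1-\epsilon)N/\gamma_3$. Every relative correction in Eq. (6) is $O(\epsilon)$, which proves Eq. (8).

**Bound for separable sensors** Refine all operations so that each outcome has a single Kraus operator, and add every outcome and jump to the record. This can only increase $F$. Given the record, the atoms are in a product of pure states.

For one atom in state $\psi$, let $\chi$ be the part of $\partial_{\Omega_{\rm w}}\psi$ orthogonal to $\psi$, and let $y=\|\chi\|^2$. Subscripts 1 and 2 denote amplitudes in $|r_1\rangle$ and $|r_2\rangle$. The total quantum Fisher information is the classical information in the record plus $4\sum_j\mathbb E y_j$ [21]. Field-independent operations cannot increase it. A signal step $dt$ raises $y$ by at most $\alpha\,dt+dt^2/4$, where

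$$\alpha=|\psi_1||\chi_2|+|\psi_2||\chi_1| .$$

Hence

$$F\le4\sum_j\int_0^T\mathbb E\alpha_j\,dt. \tag{19}$$

Let $f$ be increasing and concave, with $f(0)=0$ and bounded derivative, and put $q=f-yf'\ge0$. A Kraus operator $W$ that occurs with probability $P$ leaves $y\le\|W\chi\|^2/P$. By Jensen's inequality, control operations cannot increase $\mathbb Ef(y)$. Operations on other atoms leave $y$ unchanged. We count any jump rates in excess of $w_1$ and $w_2$ as control.

Each remaining jump has rank one and resets $y$ to zero. Define

$$\kappa=w_1|\psi_1|^2+w_2|\psi_2|^2,\qquad\beta=w_1|\chi_1|^2+w_2|\chi_2|^2 .$$

With probability $P=1-\kappa\,dt$ there is no jump, and the new value obeys $P\,y_{\rm new}\le y+(\alpha-\beta)dt+O\big(dt^2(1+\sqrt y)\big)$. Bounding $f$ by its tangent at $y$ gives

$$\frac d{dt}\mathbb Ef\le\mathbb E\big[f'(\alpha-\beta)-\kappa q\big].$$

The remainder vanishes as $dt\to0$, because $\sqrt{\mathbb Ey}$ grows by at most $dt/2$ per step. Since $y(0)=0$ and $f\ge0$,

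$$
\int_0^T\mathbb E\alpha\,dt\le\int_0^T\mathbb E\big[(1+f')\alpha-f'\beta-\kappa q\big]dt. \tag{20}
$$

Use units with $w_1=1$ and $w_2=1/r$. Put $b=\ln(9r)$, $y_0=b/6$ and $y_1=3rb/2$. Choose $f'=1/\vartheta-1$, where

$$
\vartheta(y)=\begin{cases}1/4,&y\le y_0,\\[2pt] 1/4+\ln(y/y_0)/(2b),&y_0\le y\le y_1,\\[2pt] 3/4,&y\ge y_1.\end{cases}
$$

Between $y_0$ and $y_1$ we have $q'=1/(2b\vartheta^2)$, and elsewhere $q'=0$. As $\vartheta$ is nondecreasing, $q\ge(\hat y-y_0)/(2b\vartheta^2)$ with $\hat y=\min(y,y_1)$.

The integrand on the right of Eq. (20) is at most the sum of two expressions. Completing the square in the first gives

$$
\frac{|\psi_2||\chi_1|}{\vartheta}-f'|\chi_1|^2\le\frac{|\psi_2|^2}{4\vartheta(1-\vartheta)}\le\frac43|\psi_2|^2 .
$$

For the second, the arithmetic–geometric mean inequality gives

$$
\frac{|\psi_1||\chi_2|}{\vartheta}-q|\psi_1|^2-\frac{f'}r|\chi_2|^2
\le\frac{y_0}{2b\vartheta^2}|\psi_1|^2+\Big(\frac b{2\hat y}-\frac{f'}r\Big)|\chi_2|^2
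\le\frac43|\psi_1|^2+\frac b2 .
$$

In the last step, $|\chi_2|^2\le\hat y$ if $y\le y_1$, and the parenthesis vanishes if $y>y_1$. The case $y=0$ is immediate. The integrand is thus at most $b/2+4/3$, and Eq. (19) gives Eq. (9).

**Superdirective clouds** For a fixed shape and profile, choose the overall phase so that $s^\dagger x>0$. Then $Y_0$ is of order $N$, $c_0=O(N)$, and $K_0=(2\bar n+1)x^\dagger Mx+O(N)$ is of order $N^2$. If $\Lambda=o(N^2)$, Eq. (18) gives $\liminf R_{\rm flip}\ge2G/[3(2\bar n+1)\gamma_0]$, which is Eq. (12).

For atoms on the $z$ axis, let $\Psi(u)=\sum_jx_je^{-ikuz_j}$. Equation (3) and $1-\hat k_x^2\le1$ imply

$$G\ge\frac{|\Psi(1)|^2}{\frac12\int_{-1}^1|\Psi(u)|^2du}.$$

With $m$ clusters at spacing $a$, $\Psi$ can be any polynomial of degree below $m$ in $(1-e^{-ikau})/(ika)$. This variable tends uniformly to $u$ as $a\to0$. We can therefore approximate $\Psi=\sum_{l<m}(2l+1)P_l(u)$, where the $P_l$ are Legendre polynomials. For this function the ratio above is $m^4/m^2=m^2$.

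By continuity, the same value is approached with small nonzero spacing and cluster size. Rescaling $x$ ensures $|x_j|\le1/2$ without changing $G$.

**Numerical values** For $\mu=10^3ea_0$, we have $\hbar/\mu=1.244\times10^{-8}\ {\rm V\,s\,m^{-1}}$ and $\gamma_0=2.44\ {\rm s^{-1}}$. The factor $2\bar n+1$ is 5.29 at 4 K and 1.55 at 1 K.

Equation (3) expresses $M$ as a positive mixture of plane waves with total weight $\gamma_0$. Each collective plane-wave lowering operator has squared norm at most $(N+1)^2/4$. For every geometry, therefore,

$$\|K\|\le\gamma_3N+(2\bar n+1)\gamma_0(N+1)^2/4,\qquad\nu\le\gamma_3+(N+\bar n)\gamma_0 .$$

For the two rows of the table, we may take $\bar K=3.43\times10^{10}$ and $9.12\times10^{10}\ {\rm s^{-1}}$, and $\nu=2.64\times10^5$ and $7.52\times10^5\ {\rm s^{-1}}$. With $Y_0=N/2$, Eq. (6) has numerators of at least 20.0 s and 99.3 s, and denominators of at most 977 and 775.
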